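\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cyl}{\mathcal{A}}
\DeclareMathOperator{\ord}{ord}

\title[Entropy on real oriented blow-ups]{The entropy of rational maps on real oriented blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dynamical degrees, Rational maps, Real oriented blow-up, Topological entropy, Valuations}
\subjclass[2020]{37F80, 32H50, 37B40, 14E05}

\begin{document}
\begin{abstract}
The Gromov--Yomdin formula fails for rational maps, already for surface maps with equal dynamical degrees $\lambda_1=\lambda_2$. We prove that it holds for every such map once entropy is measured on a sufficiently high real oriented blow-up. More generally, the entropy of a surface map on any real oriented blow-up is at most $\log\max(\lambda_1,\lambda_2)$, and equality is attained whenever $\lambda_2\geq\lambda_1$. The corresponding upper bound is false in every dimension at least three. The proofs use degree estimates for the iterates and a weighted count of valuations.
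\end{abstract}
\maketitle

\section{Introduction}

A basic problem in complex dynamics is to compute topological entropy from algebraic data. Let $X$ be a smooth complex projective variety of dimension $k$ with an ample class $H_X$, and let $f:X\dashrightarrow X$ be a dominant rational map. Its dynamical degrees are
\[
\lambda_p=\lambda_p(f)=\lim_{n\to\infty}\big((f^n)^*(H_X^p)\cdot H_X^{k-p}\big)^{1/n},\qquad 0\leq p\leq k.
\]
These limits exist and are birational invariants (see \cite{RS,DS}, and \cite{Tr} for an algebraic proof by Chow's moving lemma). The number $\lambda_k$ is the topological degree. If $f$ is holomorphic, Gromov \cite{Gr} and Yomdin \cite{Yo} showed that
\begin{equation}\label{GY}
h_{top}(f)=\log\max_p\lambda_p .
\end{equation}

For rational maps, Friedland (see \cite{Fr,Gu1}) conjectured the same formula, and Dinh and Sibony \cite{DS} proved the inequality $\leq$. Guedj \cite{Gu1} showed that equality can fail and that $h_{top}$ is not a birational invariant: the map $(z,w)\mapsto(z^d,w+1)$ has $\lambda_1=\lambda_2=d$, but its entropy on $\PP^2$ is zero. He proposed to restrict the conjecture to cohomologically hyperbolic maps, those for which one dynamical degree exceeds all the others. On surfaces, \eqref{GY} is known when $\lambda_2>\lambda_1$ \cite{Gu2}, and under energy conditions when $\lambda_1>\lambda_2$ \cite{Du,DDG}. This leaves the question of whether some natural phase space restores \eqref{GY} when $\lambda_1=\lambda_2$. In this paper we answer that question.

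A \emph{pair} $(Y,D)$ consists of a smooth projective variety $Y$ birational to $X$ and a simple normal crossing divisor $D\subset Y$. The real oriented blow-up $Y_D$ is the compact manifold with corners obtained by using polar coordinates transversally to the components of $D$. Its interior is $Y\setminus D$. Such spaces appear in logarithmic geometry \cite{KN}, and Hubbard, Papadopol and Veselov \cite{HPV} used them to compactify H\'enon maps. We let $h(f;Y,D)$ be the entropy defined by $(n,\epsilon)$-separated sets of well-defined orbits in $Y\setminus D$, for a metric on $Y_D$. It is at least the usual entropy of $f$ on $Y$, and it does not decrease when we blow up $Y$ or enlarge $D$. Its supremum over all pairs is a birational invariant $\hat h(f)$.

\begin{theorem}\label{main}
Let $f$ be a dominant rational self-map of a complex projective surface.

1) For every pair, $h(f;Y,D)\leq\log\max(\lambda_1,\lambda_2)$.

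2) Assume $\lambda_2\geq\lambda_1$. There is a pair such that, for every pair $(Y,D)$ dominating it,
\[
h(f;Y,D)=\hat h(f)=\log\max(\lambda_1,\lambda_2).
\]
Moreover, the shift on the closure of the set of orbits in $(Y_D)^{\mathbb N}$ has a measure of maximal entropy.
\end{theorem}

The lower bound in 2) holds in every dimension. It extends the inequality of Misiurewicz and Przytycki \cite{MP} to rational maps.

\begin{theorem}\label{lower}
For every dominant rational self-map in dimension $k$ there is a pair with $h(f;Y,D)\geq\log\lambda_k$.
\end{theorem}

The main work is part 1) of Theorem \ref{main}, which we prove as follows. The entropy of an invariant measure is at most the sum of an entropy seen on algebraic models and an entropy of angles. The angles range over tori whose sizes are determined by valuations. So we count orbits on algebraic models, each weighted by the size of its torus. We do this in three situations, and then show that a typical orbit is in one of them during a long interval of time.

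\begin{remarks}
1) When $\lambda_1>\lambda_2$ we prove no lower bound beyond $\log\lambda_2$. In that case Theorem \ref{main} gives $\hat h(f)=\log\lambda_1$ whenever \eqref{GY} holds on some model, for example in the cases of \cite{Du,DDG}.

2) There is a related loss of entropy on Berkovich spaces, where angles are not recorded. The bound of Gromov holds there \cite{FTX}, but it can be strict already in dimension one \cite{FRL}.
\end{remarks}

The restriction to surfaces in Theorem \ref{main} is necessary.

\begin{theorem}\label{counter}
In every dimension $k\geq3$ there is a dominant rational map with $\hat h(f)\geq\log2+\log\max_p\lambda_p$.
\end{theorem}

\section{Preliminaries on blow-ups and valuations}

We write $K=\C(X)$ and $\varphi_j=\varphi\circ f^j$. For a finite set $F\subset K^*$ and an interval of integers $I$, put $F_I=\{\varphi_j:\varphi\in F,\ j\in I\}$ and $F_n=F_{[0,n)}$.

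\subsection{Real oriented blow-ups}\label{rob}
Let $\Cyl=[0,\infty]\times S^1\supset\C^*$ be the real oriented blow-up of $\PP^1$ at $0$ and $\infty$. Finite products always carry the maximum metric. Let $s_n(\epsilon)$ be the largest number of very general points of $X$ whose images in $\Cyl^{F_n}$ are $\epsilon$-separated, and put
\[
h(f,F)=\lim_{\epsilon\to0}\limsup_{n\to\infty}\tfrac1n\log s_n(\epsilon).
\]
If the elements of $F$ are morphisms $Y\to\PP^1$ with zeros and poles in $D$, they extend continuously to maps $Y_D\to\Cyl$. Conversely, suppose that $F$ contains the ratios of a system of projective coordinates on $Y$, and equations for the components of $D$ on an affine cover. Then, by compactness, points which are close in $\Cyl^F$ are close in $Y_D$. Hence $\hat h(f)=\sup_Fh(f,F)$.

\subsection{Degrees of pairs of functions}
From now until the end of Section 4, $X$ is a surface. We fix $\Lambda>\max(\lambda_1,\lambda_2)$, a nonzero rational $2$-form $\omega$, and $\epsilon>0$. We also fix a finite set $F$ which generates the field $K$ over $\C$ and contains $J=f^*\omega/\omega$. The letter $C$ denotes constants depending only on these data. Further dependence is shown by a subscript.

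Let $d(\varphi,\psi)$ be the degree of $(\varphi,\psi):X\dashrightarrow\PP^1\times\PP^1$, or $0$ if this map is not dominant. It is the degree of $\varphi$ on a general fiber of $\psi$, so
\[
d(\varphi^a\varphi'^{\,b},\psi)\leq|a|\,d(\varphi,\psi)+|b|\,d(\varphi',\psi).
\]
For $\varphi,\psi\in F$ and $i\leq j$, the definition of $\lambda_1$ gives
\begin{equation}\label{deg}
d(\varphi_i,\psi_j)=\lambda_2^i\,d(\varphi,\psi_{j-i})\leq C\lambda_2^i\,\big((f^{j-i})^*H_X\cdot H_X\big)\leq C\Lambda^j .
\end{equation}

A \emph{valuation} is a real valuation of $K$ which is trivial on $\C$. We put $(f_*v)(\varphi)=v(\varphi\circ f)$. We write $\varphi(v)=c$ if $v(\varphi-c)>0$, and $\varphi(v)=\infty$ if $v(\varphi)<0$. If the residue field is $\C$, this defines a point $F_n(v)\in(\PP^1)^{F_n}$.

A valuation $w$ is \emph{irrational} if it has rational rank two. By Abhyankar's inequality its residue field is then $\C$ and its value group is isomorphic to $\Z^2$. We put $m_w(\varphi,\psi)=|\det(w(\varphi),w(\psi))|$, computed in a basis of this group. Values are called independent if they are linearly independent over $\mathbb Q$.

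\begin{lemma}\label{fund}
a) If distinct valuations $w_1,\dots,w_s$ send $(\varphi,\psi)$ to the same pair of independent numbers, then $\sum_im_{w_i}(\varphi,\psi)\leq d(\varphi,\psi)$. In particular $m_w\leq d$ for every irrational $w$.

b) If $E_1,\dots,E_s$ are distinct prime divisors over $X$ on which $u$ restricts to a nonconstant function, then $\sum_i|\ord_{E_i}\varphi|\leq2d(\varphi,u)$.
\end{lemma}
\begin{proof}
a) The $w_i$ extend the same monomial valuation of $\C(\varphi,\psi)$, with ramification indices $m_{w_i}(\varphi,\psi)$. So this is the fundamental inequality \cite[VI, \S11]{ZS}.

b) On a suitable model, a general fiber of $u$ meets each $E_i$ at general points. Count the zeros and poles of $\varphi$ on that fiber.
\end{proof}

\subsection{Tori attached to valuations}
For a finite set $\Phi\subset K^*$, let $T(v,\Phi)\subset(S^1)^\Phi$ be the subtorus defined by the equations $\prod z_\varphi^{a_\varphi}=1$, where $(a_\varphi)$ runs over the integer relations $\sum a_\varphi v(\varphi)=0$. Let $N(v,\Phi)$ be the least number of sets of diameter at most $\epsilon$ which cover it. Clearly
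\[
N(v,\Phi\cup\Phi')\leq N(v,\Phi)\,N(v,\Phi').
\]
If $v(\Phi)$ generates $\Z\gamma$ with $\gamma>0$, we say that it has rank one and put $\iota(v,\Phi)=\max_\Phi|v(\varphi)|/\gamma$.

\begin{lemma}\label{tori}
a) If $v(\Phi)$ has rank one, then $N(v,\Phi)\leq C\iota(v,\Phi)$.

b) If $v(\Phi)$ has rank two, then $N(v,\Phi)\leq C\max_{\varphi,\psi\in\Phi}m_v(\varphi,\psi)$.

c) For every valuation, $N(v,F_n)\leq C\Lambda^n$.
\end{lemma}
\begin{proof}
For b), project the torus to the two coordinates which realize the maximum. This is a covering of $(S^1)^2$ of degree at most that maximum. By Cramer's rule, every other angle is locally an affine function of these two, with coefficients of modulus at most $1$. This proves b), and a) is proved in the same way with one coordinate.

For c), the vectors $(w(\varphi))_{\varphi\in F_n}$, with $w$ running over all valuations, form a rational polyhedral fan of pure dimension two \cite{BG}. Take a two-dimensional cone containing the vector of $v$, and let $w$ give a generic point of this cone. Then $T(v,F_n)\subset T(w,F_n)$. Apply b), Lemma \ref{fund} a) and \eqref{deg}.
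\end{proof}

\subsection{Chambers and arcs}
Let $\mathcal F_m$ consist of the elements of $F_m$, the nonzero linear combinations of elements of $F$, and the nonzero functions $(d\varphi\wedge d\psi)/(\varphi\psi\,\omega)$ with $\varphi,\psi\in F_m$. In a fixed projective embedding, these are quotients of forms of degree at most $e^{Cm}$. So there is $D_m=e^{Cm}$ such that $d\leq D_m$ on $\mathcal F_m\times\mathcal F_m$.

An \emph{$m$-wall} is a line $a\xi_1+b\xi_2=0$ in $\mathbb R^2$, where $a,b$ are integers with $|a|,|b|\leq2D_m^2$. An \emph{$m$-chamber} is a component of the complement of the $m$-walls. There are at most $e^{Cm}$ walls and chambers.

\begin{lemma}\label{arcs}
Let $x,y\in F_m$, and assume that some valuation sends $(x,y)$ into an $m$-chamber. Then $x$ and $y$ are algebraically independent. For each $m$-chamber $\tau$, the valuations with $(v(x),v(y))\in\tau$ fall into at most $D_m$ classes, called branches, with the following properties.

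a) A connected continuous family of such valuations stays in one branch.

b) Let $\varphi\in\mathcal F_m$. On each branch, $\varphi(v)$ is defined and constant, and $v(\varphi)$ is a rational linear form in $(v(x),v(y))$. This form is either zero or has no zero on $\tau$.

c) Each branch contains a family $(w_\xi)_{\xi\in\tau}$ obtained as follows. The field $K$ embeds in the fraction field of a ring of convergent series $\sum c_{\alpha\beta}x^\alpha y^\beta$ with exponents in a lattice $\Gamma\supset\Z^2$, and $w_\xi$ is the least weight $\alpha\xi_1+\beta\xi_2$ of a term. If $\xi$ has irrational slope, the value group of $w_\xi$ is $\Gamma$, and $w_\xi$ is the only valuation in the branch sending $(x,y)$ to $\xi$.
\end{lemma}
\begin{proof}
Suppose that $x,y$ satisfy an irreducible relation. Choose $\varphi\in F$ algebraically independent of $x$. The partial degrees of the relation are bounded by $d(x,\varphi)$ and $d(y,\varphi)$, hence by $D_m$. For any valuation two of its monomials have the same value, so $(v(x),v(y))$ lies on a wall. This proves the first assertion.

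Let $U$ be the affine toric surface of the cone $\overline\tau$, with closed orbit $o$, and let $Z$ be its normalization in $K$. A valuation with $(v(x),v(y))\in\tau$ is centered at a point $z\in Z$ over $o$. These points, at most $D_m$ in number, define the branches. The condition of having center $z$ is open, which gives a).

Every nonzero polynomial in $x,y$ with partial degrees at most $2D_m^2$ is a monomial times a unit at $o$. The irreducible equation $P(x,y,\varphi)=0$ of any $\varphi\in\mathcal F_m$ has partial degrees at most $D_m$. So this applies to its coefficients and to its discriminant in the last variable.

Take first for $\varphi$ a linear combination of elements of $F$ which generates $K$ over $\C(x,y)$. We see that near $o$ the map $Z\to U$ is \'etale over the torus. Hence each germ $(Z,z)$ is analytically the toric germ of $\overline\tau$ for a finer lattice of monomials $\Gamma$, as in \cite[III.5]{BHPV}. This defines $w_\xi$. Since $\mathcal O_{Z,z}$ is dense in the ring of series, the value group is $\Gamma$ for irrational slopes. The indices $[\Gamma:\Z^2]$ add up to $d(x,y)$, so uniqueness follows from Lemma \ref{fund} a). This proves c).

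For any $\varphi\in\mathcal F_m$, the form of the extreme coefficients of $P$ shows that near $z$ the divisor of $\varphi$ lies in the toric boundary. So $\varphi$ is a monomial times a unit. Two terms of $P(x,y,\varphi)$ have the same leading exponent. Hence the exponent of $\varphi$ is either zero or orthogonal to a wall. This proves b).
\end{proof}

An \emph{arc} is a family $(w_\xi)_{\xi\in\tau'}$, where $\tau'\subset\tau$ is an open convex subcone. It is \emph{full} if $\tau'=\tau$. For each $\varphi\in K^*$, the function $\xi\mapsto w_\xi(\varphi)$ is continuous and piecewise linear, with finitely many rational pieces. We call $\varphi$ \emph{linear} on an arc if this function is linear there. When $\xi$ has rational slope, $w_\xi$ is a multiple of $\ord_E$ for a prime divisor $E$ over $X$.

\section{Three counting estimates}

Each subsection bounds a weighted number of valuations. The third treats valuations which have rank two at the beginning of an interval of time and rank one afterwards.

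\subsection{Rank one with small relations}
The first estimate is a weighted form of Gromov's argument \cite{Gr}.

\begin{proposition}\label{A}
Let $\mathcal S$ be a set of valuations with residue field $\C$ whose points $F_n(v)$ are $\epsilon$-separated, and let $H\geq1$. For $v\in\mathcal S$, consider the graph on $\{\varphi\in F_n:v(\varphi)\neq0\}$ in which $\varphi$ and $\psi$ are joined if $av(\varphi)+bv(\psi)=0$ for some integers with $0<|a|,|b|\leq H$. If all these graphs are nonempty and connected, then
\[
\sum_{v\in\mathcal S}N(v,F_n)\leq Cn^3H^3\Lambda^n .
\]
\end{proposition}
\begin{proof}
Let $\Psi=\{\varphi^a\psi^b:\varphi,\psi\in F_n,\ |a|,|b|\leq H\}$, and let $Z$ be the normalization of the closure of the image of $X$ in $(\PP^1)^\Psi$. For $v\in\mathcal S$, choose $\varphi\in F_n\cup F_n^{-1}$ with $v(\varphi)$ maximal. It vanishes at the center $q$ of $v$ on $Z$, so some curve $E\ni q$ has $\ord_E\varphi>0$.

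Every element of $\Psi$ of value zero is a unit at $q$, and so has order zero along $E$. By connectedness of the graph, the integer vector $\ord_E|_{F_n}$ is proportional to $v|_{F_n}$. Hence $\ord_E\varphi\geq\iota(v,F_n)$.

Give $(\PP^1)^\Psi$ the sum of the Fubini--Study forms. By Lelong's inequality, the image of $E$ has area at least $C^{-1}$ in the polydisc of radius $\epsilon/3$ around the image of $q$. The constant does not depend on the number of factors, since in local coordinates this polydisc contains a Euclidean ball of fixed radius. These polydiscs are disjoint as $v$ varies. For fixed $\varphi$, the total area of its zero divisor is
\[
\sum_{\psi\in\Psi}d(\varphi,\psi)\leq Cn^2H^3\Lambda^n .
\]
Sum over $\varphi$ and use Lemma \ref{tori} a).
\end{proof}

\subsection{Rank two at regular intervals}

\begin{proposition}\label{B}
Let $0=t_0<\dots<t_L$ with $t_{l+1}-t_l\leq g$, and let $x^{(l)},y^{(l)}\in F_{[t_l,t_l+g)}$. Let $\varphi\in F_{\{i\}}$ and $\psi\in F_{\{j\}}$, where $i\leq j<t_L+g$. Let $\mathcal S$ be a set of irrational valuations with distinct points $F_j(w)$, such that $w(x^{(l)})$ and $w(y^{(l)})$ are independent for all $l$. Then
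\[
\sum_{w\in\mathcal S}m_w(\varphi,\psi)\leq C_Le^{Cg}\Lambda^j .
\]
\end{proposition}
\begin{proof}
We use $2g$-walls to construct a tree of arcs, keeping only arcs which meet $\mathcal S$. The arcs of level $0$ are the full arcs for $(x^{(0)},y^{(0)})$. There are at most $e^{Cg}$ of them.

Suppose that on an arc $A$ of level $l-1$, every function of $F_{t_{l-1}+2g}$ is linear and has constant value in $\PP^1$. Then $\xi\mapsto(w_\xi(x^{(l)}),w_\xi(y^{(l)}))$ is an invertible linear map on $A$. Cut $A$ along the preimages of the walls. The pieces are its children, of level $l$. By Lemma \ref{arcs} a) and b), applied to $f^{t_l}_*w_\xi$, they have the same property for $F_{t_l+2g}$. Arcs of the same level are disjoint.

Call $A$ \emph{wide} if it has at least three children. Then two distinct walls cross it. They correspond to monomials $u,u'$ in $x^{(l)},y^{(l)}$, with exponents at most $e^{Cg}$. Fix $l,u,u'$, and a function $\chi$ which is linear on all arcs of level $l-1$. The number $m_A(\chi,u)=m_w(\chi,u)$ does not depend on the irrational valuation $w\in A$. We claim that
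\begin{equation}\label{wide}
\sum_Am_A(\chi,u)\leq2d(\chi,u),
\end{equation}
where the sum is over the wide arcs with these data. Indeed, if $m_A(\chi,u)\neq0$, the image of $A$ under $w\mapsto(w(\chi),w(u))$ is an open cone containing $(1,0)$ or $(-1,0)$. There are finitely many arcs. So for one small irrational number $\kappa$, each image contains $(1,\kappa)$ or $(-1,\kappa)$, and Lemma \ref{fund} a) applies. The same bound holds with $u'$ in place of $u$.

Stop the tree at the last level $l$ with $t_l\leq j$. The elements of $\mathcal S$ lie in distinct leaves. At most $2^Le^{Cg}$ leaves have no wide ancestor. Each contributes at most $C\Lambda^j$, by Lemma \ref{fund} a) and \eqref{deg}.

For any other $w$, let $A$ be the last wide ancestor of its leaf, of level $l-1$, and put $t=t_l$. A given $A$ arises from at most $2^Le^{Cg}$ elements of $\mathcal S$. Let $e$ be the index of the value group of $f^t_*w$ in that of $w$, so that $e\leq m_A(u,u')$. If $i\geq t$, then Lemma \ref{fund} a) and \eqref{deg}, applied to $f^t_*w$, give
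\[
m_w(\varphi,\psi)\leq C\Lambda^{j-t}\,m_A(u,u').
\]
If $i<t$, write $w(\psi)=\alpha w(u)+\beta w(u')$ with $\alpha,\beta$ rational. Cramer's rule in the value group of $f^t_*w$ and the same estimates give $|\alpha|,|\beta|\leq e^{Cg}\Lambda^{j-t}$. Hence
\[
m_w(\varphi,\psi)\leq e^{Cg}\Lambda^{j-t}\big(m_A(\varphi,u)+m_A(\varphi,u')\big).
\]
In both cases we sum over $A$ using \eqref{wide}. The degrees which occur are at most $e^{Cg}\Lambda^t$. Finally we sum over the at most $Le^{Cg}$ choices of $l,u,u'$.
\end{proof}

\subsection{Rank one along an arc}
Fix $b\geq1$. The \emph{blocks} are the sets $B_l=F_{[lb,(l+1)b)}$.

\begin{proposition}\label{D}
Let $M\geq4$ and $x,y\in F_{2b}$. Let $\mathcal S$ be a set of irrational valuations with distinct points $F_{Mb}(w)$. Assume that for each $w\in\mathcal S$ the values $w(x),w(y)$ are independent, $w(F_{[2b,Mb)})$ has rank one, and $w$ is not identically zero on any $B_l$ with $l<M$. Then
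\[
\sum_{w\in\mathcal S}N(w,F_{Mb})\leq C_Me^{Cb}\Lambda^{Mb}.
\]
\end{proposition}
\begin{proof}
We use $3b$-walls, and again keep only arcs which meet $\mathcal S$. We construct arcs of levels $2,\dots,M-1$. On an arc of level $l$, the functions of $F_{(l+1)b}$ will be linear with constant values in $\PP^1$. Moreover, the linear forms given by $B_2,\dots,B_l$ will be multiples of a single form which has no zero on the arc. By Lemma \ref{arcs}, the full arcs for $(x,y)$ can serve as level $2$.

Given $A$ of level $l$, choose $\theta\in B_l$ whose form is nonzero. The children of $A$ are the maximal subarcs on which $w(\chi)/w(\theta)$ is constant, and $\chi(w)$ is defined and constant, for every $\chi\in B_{l+1}$. They are disjoint. These conditions persist near any slope which is irrational and at which the ratios are rational. So the children cover $A\cap\mathcal S$, and their boundary rays inside $A$ have rational slopes. Call a child \emph{inner} if both of its boundary rays lie in $A$. At most two children are not inner.

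\medskip
\noindent\textbf{Claim.} \emph{On an inner child, every pair of functions in $B_l\cup B_{l+1}$ has its values on a wall.}

\medskip
Suppose that $(w(\varphi),w(\psi))$ lies in a chamber. Its slope is constant and rational on the closure of the child. Let $u$ be a nontrivial monomial in $\varphi,\psi$ of value zero there. Let $E$ be the divisor given by one of the two boundary rays.

If $u|_E$ were constant, then $w(u)=0$ near that ray, so the slope would remain constant beyond it. Put $t=lb$. By Lemma \ref{arcs} a) and b), applied to $f^t_*w$ and this pair, the conditions defining the child would also persist. This contradicts maximality. So $u|_E$ is nonconstant.

Put
\[
\eta=\frac{d\varphi\wedge d\psi}{\varphi\psi},\qquad\eta_0=\frac{dx\wedge dy}{xy},\qquad\rho(\xi)=w_\xi(\eta/\eta_0).
\]
Since $u|_E$ is nonconstant and $\ord_E\varphi\neq0$, the form $\eta$ has a simple pole along $E$. So does $\eta_0$, because $E$ lies over a toric divisor for $(x,y)$. Hence $\rho=0$ on both boundary rays.

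At an irrational slope inside the child, the leading exponents of $\varphi$ and $\psi$ are parallel. The function $\eta/\eta_0$ is the determinant of their logarithmic derivatives for $x\partial_x$ and $y\partial_y$. Modulo terms of positive weight, it equals the determinant of the leading exponents. Hence $\rho>0$ there.

On the other hand, there is $R\in\mathcal F_{3b}$ such that
\[
\eta/\eta_0=R_t\cdot J_0J_1\cdots J_{t-1}\cdot(\omega/\eta_0).
\]
The $J_i$ are linear on $A$ by construction, and $\omega/\eta_0$ is linear on $A$ by Lemma \ref{arcs}. The function $R_t$ is linear on the child, by the same lemma for the pair $\varphi,\psi$. So $\rho$ is linear on the child. This is a contradiction, and the claim is proved.

\medskip
Let $E$ correspond to a boundary ray of an inner child $A'$ of $A$, and put $t'=(l+2)b$. By the claim, for each $\chi\in B_{l+1}$ there is a monomial $u=\chi^a\theta^c$ of value zero on $A'$, with $a\neq0$ and exponents at most $e^{Cb}$. We take $u=\chi$ if $\chi$ has value zero. By maximality of $A'$, one of these monomials is nonconstant on $E$. The vector $\ord_E|_{F_{[2b,t')}}$ is nonzero and proportional to that of any $w\in A'$. Therefore
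\[
\iota(w,F_{[2b,t')})\leq\max_{\chi\in F_{t'}}|\ord_E\chi| .
\]
Each divisor bounds at most two arcs of a given level. By Lemma \ref{fund} b) and \eqref{deg}, the sum of these numbers $\iota$ over all inner arcs of level $l+1$ is at most $C_Me^{Cb}\Lambda^{t'}$.

The elements of $\mathcal S$ lie in distinct arcs of level $M-1$. A given $A'$ is the last inner arc containing $w$ for at most $2^M$ of them. For these, Lemma \ref{tori} gives
\[
N(w,F_{Mb})\leq C\,\Lambda^{2b}\,\iota(w,F_{[2b,t')})\,\Lambda^{Mb-t'} .
\]
At most $2^Me^{Cb}$ elements lie in no inner arc, and each contributes at most $C\Lambda^{Mb}$. Summing completes the proof.
\end{proof}

\section{The upper bound for surfaces}

In this section we prove part 1) of Theorem \ref{main}.

\subsection{Two compact systems}
Let $\Bbbk\subset\C$ be a countable algebraically closed field over which $X,f,\omega$ are defined, and put $K_0=\Bbbk(X)$. Consider the points of $X$ which lie on no curve defined over $\Bbbk$. Let $\Omega$ and $\Sigma$ be the closures of their images in $\Cyl^{K_0^*}$ and $(\PP^1)^{K_0^*}$. These spaces are compact and metrizable. The map $f$ acts continuously on both, by $\varphi(f\sigma)=\varphi_1(\sigma)$, and there is a factor map $\pi:\Omega\to\Sigma$. Every finite subset of $K^*$ is defined over some such $\Bbbk$. By Section \ref{rob} and the variational principle, it suffices to prove $h_\mu\leq\log\Lambda$ for each ergodic measure $\mu$ on $\Omega$.

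Put $\nu=\pi_*\mu$. The system $\Sigma$ is the inverse limit of the orbit spaces of $f$ on the models defined over $\Bbbk$. Hence $h_\nu\leq\log\Lambda$ by \cite{DS}. The theorem of Ledrappier and Walters \cite{LW} gives
\[
h_\mu\leq h_\nu+a_\nu,\qquad a_\nu=\int h_{top}\big(f,\pi^{-1}(\sigma)\big)\,d\nu(\sigma).
\]
We may assume $a_\nu>0$. Fix real numbers $h<h_\nu$ and $0<a<a_\nu$. We must show that $h+a\leq\log\Lambda$.

We can choose $F\subset K_0^*$ and $\epsilon$, as in Section 2, so that for $\nu$-almost every $\sigma$ and all large $n$:

\smallskip
(P1) The set of $\sigma'$ with $F_n(\sigma')$ within $\epsilon$ of $F_n(\sigma)$ has measure at most $e^{-hn}$.

(P2) The image of $\pi^{-1}(\sigma)$ in $(S^1)^{F_n}$ cannot be covered by fewer than $e^{an}$ sets of diameter at most $\epsilon$.
\smallskip

Property (P1) is the Brin--Katok theorem \cite{BK}. For (P2), take a finite open cover of $\Omega$. The number of elements of its $n$-th refinement needed to cover $\pi^{-1}(\sigma)$ is a submultiplicative cocycle. By Kingman's theorem its growth rate is a limit, and is constant almost everywhere. This rate exceeds $a$ if the cover is fine enough. Since points of a fiber differ only in their angles, (P2) follows.

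A valuation $v$ with residue field $\C$ is \emph{$n$-adapted} to $\sigma$ if $F_n(v)=F_n(\sigma)$ and every monomial $u$ in $F_n$ with $v(u)=0$ satisfies $u(\sigma)\in\C^*$. The argument of such a monomial is constant on $\pi^{-1}(\sigma)$. So the image of the fiber lies in a coset of $T(v,F_n)$, and (P2) gives
\begin{equation}\label{big}
N(v,F_n)\geq e^{an}.
\end{equation}
If $v$ is $n$-adapted to $\sigma$ and $s+m\leq n$, then $f^s_*v$ is $m$-adapted to $f^s\sigma$.

Adapted valuations exist. Take a model over $\Bbbk$ on which the elements of $F_n$ are morphisms whose zeros and poles lie in a simple normal crossing divisor. The point $\sigma$ determines a complex point of this model. Take the monomial valuation there with independent weights, in coordinates adapted to the divisor.

\subsection{Choice of an interval of time}
Fix a large integer $M$, let $b\to\infty$, and put $n=(M^3+M^2)b$. Let $G_b$ be the set of $\sigma$ such that $f^s\sigma$ satisfies (P1) and (P2) for all lengths at least $b$ and all multiples $s<n$ of $b$. Since there are boundedly many such $s$, we have $\nu(G_b)\to1$.

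For $\sigma\in G_b$, choose an $n$-adapted valuation $v$. By \eqref{big}, an adapted valuation is not identically zero on any block in its range. A \emph{double block} is a union of two consecutive blocks.

\medskip
\noindent\textbf{Case 1.} \emph{Every pair of functions in a double block of $F_{M^3b}$ has its values on an $M^2b$-wall.} Then $v$ satisfies the graph hypothesis of Proposition \ref{A}, for the length $\ell=M^3b$ and $H=e^{CM^2b}$.

\medskip
If Case 1 does not hold, some pair in a double block starting at a time $s$ has its values in an $M^2b$-chamber. Apply Lemma \ref{arcs} to $f^s_*v$, and choose $w=w_\xi$ of irrational slope in the same branch. Every relation among the values of $w$ on $F_{M^2b}$ is an identity between linear forms, and so holds for $f^s_*v$. Hence $w$ is $M^2b$-adapted to $f^s\sigma$.

Call a double block of $F_{M^2b}$ \emph{free} if it contains a pair with independent $w$-values. The first double block is free. There are two further cases.

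\medskip
\noindent\textbf{Case 2.} \emph{Some free double block, starting at a time $s'\leq(M^2-M)b$, is followed by $M-2$ double blocks which are not free.} Then $f^{s'}_*w$ satisfies the rank hypotheses of Proposition \ref{D}, and it is adapted to $f^{s+s'}\sigma$ for the length $\ell=Mb$.

\medskip
\noindent\textbf{Case 3.} \emph{There is no such double block.} Then the starting times of the free double blocks satisfy the hypotheses of Proposition \ref{B}, with $g=Mb$ and $L\leq M^2$. By \eqref{big} and Lemma \ref{tori} b), there are $\varphi,\psi$ at times $i\leq j<M^2b$ with
\[
m_w(\varphi,\psi)\geq C^{-1}e^{aM^2b}\geq C^{-1}e^{aj}.
\]
Since $m_w(\varphi,\psi)\leq C\Lambda^j$, we have $j\geq aM^2b/(2\log\Lambda)\geq b$ for large $M$ and $b$. We put $\ell=j$.

\subsection{End of the proof}
To each $\sigma\in G_b$ we have attached a case, a starting time, a length $\ell$, and boundedly many functions from $F_n$. For fixed $M$, the number of possible data is polynomial in $b$. So a subset of $G_b$ of outer measure $e^{-o(b)}$ shares the same data. Push it forward to the common starting time, which does not decrease its outer measure. Then choose a maximal subset whose points $F_\ell(\cdot)$ are $\epsilon$-separated. By (P1), it has at least $e^{h\ell-o(b)}$ elements.

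Let $\mathcal S$ be the corresponding set of valuations. Apply Proposition \ref{A}, \ref{D} or \ref{B}, according as we are in Case 1, 2 or 3. Each term of the sum is at least $C^{-1}e^{a\ell}$. Therefore
\[
(h+a)\ell\leq\ell\log\Lambda+R+o(b),
\]
where $R$ is $CM^2b$, $Cb$ or $CMb$ respectively. In each case $R/\ell\leq C_a/M$, with $C_a$ independent of $M$. Let $b\to\infty$ and then $M\to\infty$. We obtain $h+a\leq\log\Lambda$. Since $\Lambda>\max(\lambda_1,\lambda_2)$ was arbitrary, part 1) of Theorem \ref{main} is proved. \qed

\section{The lower bound}

Here $X$ has any dimension $k$. The next lemma is a birational form of the fact that Kummer covers become topological coverings on real oriented blow-ups \cite{KN}.

\begin{lemma}\label{sep}
There are a finite set $F\subset K^*$, a dense Zariski open set $U\subset X$ and $\epsilon>0$ such that any two distinct points of $U$ with the same image under $f$ are $\epsilon$-separated in $\Cyl^F$.
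\end{lemma}
\begin{proof}
Let $L$ be a Galois closure of $K/f^*K$, with group $G$, and put $G'=\mathrm{Gal}(L/K)$. Realize $L$ by a Galois \'etale cover $W$ of an open subset of $X$.

Suppose that the lemma is false. Then there is a net of pairs $x\neq x'$ with $f(x)=f(x')$ which eventually avoids every hypersurface, and such that the distance in $\Cyl$ between $\varphi(x)$ and $\varphi(x')$ tends to zero for each $\varphi\in K^*$. There are $y\in W$ and $\gamma\in G\setminus G'$ with $\varphi(x)=\varphi(y)$ and $\varphi(x')=(\gamma\varphi)(y)$ for $\varphi\in K$. We pass to an ultrafilter, so that $\gamma$ is constant.

The set $O=\{\varphi\in L:\lim\varphi(y)\neq\infty\}$ is a valuation ring containing $\C$, with residue field $\C$. The rings $O$ and $\gamma^{-1}O$ have the same intersection with $K$, so they are conjugate under $G'$. After multiplying $\gamma$ on the right by an element of $G'$, we may assume that $\gamma$ lies in the stabilizer $G_O$ of $O$.

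Write $\Gamma_L\supset\Gamma_K\supset\Gamma_{f^*K}$ for the value groups. The residue field is algebraically closed of characteristic zero. By ramification theory \cite[VI, \S12]{ZS}, the formula $(\gamma,\varphi)\mapsto\lim(\gamma\varphi/\varphi)(y)$ therefore defines a perfect pairing
\[
G_O\times\Gamma_L/\Gamma_{f^*K}\longrightarrow\C^*,
\]
and the annihilator of $\Gamma_K$ is $G_O\cap G'$. For $\varphi\in K^*$, the limit of $\varphi(x')/\varphi(x)$ is thus a root of unity. Its argument is zero, so it equals $1$. Hence $\gamma\in G'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower} and of part 2) of Theorem \ref{main}]
Choose a pair $(Y,D)$ such that the functions of Lemma \ref{sep} extend continuously to $Y_D$. A very general point has $\lambda_k^n$ preimages under $f^n$. The orbits of two of them are $\epsilon$-separated in $\Cyl^F$ at the last time at which they differ. So they are $\epsilon'$-separated in $Y_D$, where $\epsilon'>0$ does not depend on $n$. This proves Theorem \ref{lower}, for $(Y,D)$ and for every pair dominating it.

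For surfaces with $\lambda_2\geq\lambda_1$, part 1) now gives equality. Since the scale $\epsilon'$ is fixed, Misiurewicz's proof of the variational principle \cite[Theorem 8.6]{Wa} produces from these separated sets a shift-invariant measure of entropy at least $\log\lambda_2$. It is a measure of maximal entropy.
\end{proof}

\section{Threefolds and higher dimensions}

In this section we prove Theorem \ref{counter}. We compose a power map with a birational map whose tropicalization is a Lozi horseshoe. Put
\[
g(t,x,y)=\Big(t,\ y,\ \frac{t\,(y^5+y^{-5})}{x}\Big),\qquad P(t,x,y)=(t^{12},x^{12},y^{12}),\qquad f=P\circ g .
\]
On $\PP^3$, both $g$ and $g^{-1}$ have degree $11$, and $P$ is a morphism. Hence the degrees of $f$ in codimensions $1,2,3$ are $11\cdot12$, $11\cdot12^2$ and $12^3$. Degrees on projective space are submultiplicative \cite{RS}, so $\max_p\lambda_p=\lambda_3=12^3$.

Let $(s_j)_{j\in\Z}$ be a sequence of signs. The map
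\[
(u_j)\longmapsto\big(s_j(1-u_{j-1}-u_{j+1})/5\big)
\]
is a contraction of the set $\sup_j|u_j|\leq1/3$. Its fixed point satisfies
\[
s_ju_j\geq1/15,\qquad u_{j+1}=1-5|u_j|-u_{j-1}.
\]
Start from a point with $-(\log|t|,\log|x|,\log|y|)=R(1,u_{-1},u_0)$ and with angles $\theta\in(S^1)^3$, and let $R\to\infty$. By induction, for fixed $j$ the corresponding vector of its $j$-th iterate is $12^jR(1,u_{j-1},u_j)+o(1)$. The angles of this iterate tend to $A_{j-1}\cdots A_0\theta$, where
\[
A_j(\theta_1,\theta_2,\theta_3)=12\,(\theta_1,\ \theta_3,\ \theta_1-\theta_2-5s_j\theta_3).
\]

The kernel of $A_j$ is the group of $12$-torsion points. So the kernel of $A_{n-1}\cdots A_0$ has $12^{3n}$ elements. Any two of them differ by a nonzero $12$-torsion point at some time before $n$. Also, different words $s_0\dots s_{n-1}$ give separated orbits, because $|y|$ at time $j$ tends to $0$ or $\infty$ according to $s_j$.

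For large $R$ we thus obtain $2^n12^{3n}$ orbits of length $n$ which are separated in $\Cyl^3$ at a fixed scale. The space $\Cyl^3$ is the real oriented blow-up of $(\PP^1)^3$ along its toric boundary. Therefore
\[
\hat h(f)\geq\log2+\log12^3 .
\]
For $k>3$, take the product of $f$ with the identity of $\PP^{k-3}$. This keeps the separated orbits, and by the product formula \cite{DN,Tr} it does not change the largest dynamical degree. \qed

\end{document}
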